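# The variance formula for STIT tessellations by Pythagoras' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schreiber and Thäle found the variance of the weighted surface area of an iteration stable (STIT) tessellation, and more generally of the cell-division tessellation driven by any non-atomic, locally finite hyperplane measure. We give a short proof in the same generality, starting from the definition of the model. The centred surface area is a sum of bounded, pairwise orthogonal random variables, one for each vertex of a binary tree. The variance formula is Pythagoras' theorem for this sum. We also give short derivations of the isotropic variance, its asymptotics and the pair-correlation function.

## 1. Introduction

### The theorem

Let $d\ge2$, and let $W\subset\mathbb R^d$ be compact and convex with interior points. Let $\Lambda$ be a non-atomic, locally finite measure on the space of hyperplanes. Write $[K]$ for the set of hyperplanes meeting $K$, and $[xy]$ for the set of those meeting the segment from $x$ to $y$.

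The tessellation $Y(t\Lambda,W)$ is built as follows. At time $0$ there is one cell, $W$. A cell $c$ lives for an exponential time of rate $\Lambda([c])$. It is then divided by an independent hyperplane $H$ with law $\Lambda(\,\cdot\cap[c])/\Lambda([c])$. The two pieces continue independently by the same rule, and the construction stops at time $t$. We call the sets $f=c\cap H$ created by time $t$ the *cuts* (they are also called maximal polytopes), and write $H_f$ for the hyperplane of $f$.

For a bounded measurable real function $\psi(H,x)$, put

$$
S=\sum_{\text{cuts } f}\ \int_f\psi(H_f,x)\,dx,
\qquad
a=\int_{[W]}\int_{W\cap H}\psi(H,x)\,dx\,\Lambda(dH).
$$

Integrals over subsets of a hyperplane are taken with respect to $(d-1)$-dimensional volume.

**Theorem 1.** *We have $\mathbb ES=ta$ and*

$$
\operatorname{Var}S=\int_{[W]}\int_{W\cap H}\int_{W\cap H}
\psi(H,x)\,\psi(H,y)\,\frac{1-e^{-t\Lambda([xy])}}{\Lambda([xy])}\,dx\,dy\,\Lambda(dH).
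\tag{1}
$$

*The fraction is read as $t$ when $\Lambda([xy])=0$.*

Take $\psi(H,x)=\zeta(\vec n(H))$, where $\vec n(H)$ is the unit normal and $\zeta$ is bounded and measurable. Then (1) is the main theorem of Schreiber and Thäle [8, Theorem 1]. No invariance of $\Lambda$ is assumed, and $\zeta$ may change sign. Letting $\psi$ depend on $x$ costs nothing, and it gives the pair-correlation function directly.

### Previous work

STIT tessellations were introduced by Nagel and Weiß [6]. Weiß, Ohser and Nagel [10] found the second moment measure in the stationary planar case. The general formula is due to Schreiber and Thäle [8]. Their proof uses three tools.

1. The generator of the tessellation-valued Markov process, with Dynkin's formula for the time-augmented process.
2. Truncation and localization, which are needed because the surface area is unbounded. The passage from local martingales to martingales uses moment bounds for a dominating Yule process [9, Proposition 2].
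3. The equality of the cell intensity measures of $Y(t\Lambda,W)$ and of a Poisson hyperplane tessellation. This is [9, Theorem 1], proved by uniqueness for a measure-valued differential equation.

For the isotropic case they also apply the affine Blaschke–Petkantschin formula twice.

Hug and Thäle [2] developed the spherical analogue, again with generators and martingales. There is also a Mecke-type formula for stationary STIT processes [4], whose proof rests on an involved global construction. The simplest earlier proof of the general variance formula that I know is the martingale proof just described. I have not been able to consult the monograph [5].

### What is new

The contribution is a proof of (1) through an explicit orthogonal expansion

$$
S-\mathbb ES=\sum_v X_v
$$

over the vertices of a fixed binary tree. Each $X_v$ is bounded, so nothing has to be localized. Its second moment is computed from a single exponential variable. The sum of the second moments is found by following two points down the tree.

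None of the three tools above is used, and neither is the Markov property in $t$. No result about tessellations is quoted. The prerequisites are independence, Fubini's theorem and orthogonal series in $L^2$.

Several ideas are borrowed. Two come from [8]: the total rate at which area is created is deterministic, and a squared area is an integral over pairs of points. Constructions by trees and rejection, and the exponential law of the time at which a segment is first cut, go back to [6]; see also [3]. Following a tagged point is standard in fragmentation theory [1]. Centring one individual at a time is standard for general branching processes [7].

## 2. The model on a tree with independent labels

Put $\lambda=\Lambda([W])<\infty$. If $\lambda=0$ there is nothing to prove, so assume $\lambda>0$. In Sections 2 and 3, all $\Lambda$-integrals are over $[W]$.

A *label* is a random pair $(\tau,H)$ with law

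$$
e^{-\lambda s}\,ds\,\Lambda(dH)\qquad\text{on }(0,\infty)\times[W].
$$

Thus $\tau$ is exponential with rate $\lambda$, and $H$ is independent of $\tau$ with law $\Lambda/\lambda$.

**Rejection.** Fix a measurable set $A\subset[W]$ and put $\mu=\Lambda(A)$. Read independent labels $(\tau_i,H_i)$ up to the first index $N$ with $H_N\in A$, and let $T=\tau_1+\dots+\tau_N$. Summing over the number $n$ of rejected labels gives, for $H\in A$,

$$
\mathbb P(T\in ds,\ H_N\in dH)
=\sum_{n\ge0}\frac{(\lambda-\mu)^ns^n}{n!}\,e^{-\lambda s}\,ds\,\Lambda(dH)
=e^{-\mu s}\,ds\,\Lambda(dH).
\tag{2}
$$

If $\mu=0$, then $N=T=\infty$ almost surely. In every case $\mathbb P(T>s)=e^{-\mu s}$.

**Open cells.** We take all cells to be open. This does not change the model. A hyperplane that only touches a closed cell does not divide it, and by the computation (2), discarding such draws gives exactly the rule for the open cell.

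We may also replace $W\cap H$ by $(\operatorname{int}W)\cap H$ in the integrals. Indeed, $\partial W$ has finite area, so only countably many hyperplanes meet it in positive area, and these form a $\Lambda$-null set.

**The tree.** Give independent labels $(\tau_v,H_v)$ to all finite words $v$ in the letters $+$ and $-$. Let $H^\pm$ be the two open half-spaces bounded by $H$. Starting from the empty word $o$, define cells and birth times by

$$
c_o=\operatorname{int}W,\quad b_o=0,
\qquad
c_{v\pm}=c_v\cap H_v^\pm,\quad b_{v\pm}=b_v+\tau_v .
$$

Empty cells are allowed. Suppose we walk down the tree, choosing each step from the labels already read. The next label is always unread, so the labels we meet are independent and identically distributed, and (2) applies to them.

If $H_v$ misses a nonempty cell $c=c_v$, then one child carries $c$ again and the other is empty. Follow the copies of $c$ until a hyperplane meets it. By (2) with $A=[c]$, the total lifetime and the dividing hyperplane of $c$ have the law prescribed in Section 1. The two pieces then use disjoint, unread subtrees. So the tree produces $Y(t\Lambda,W)$, and the cuts are the nonempty sets $c_v\cap H_v$ with $b_v+\tau_v\le t$.

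A word of length $n$ satisfies $\mathbb P(b_v\le t)\le(\lambda t)^n/n!$, and there are $2^n$ such words. Hence

$$
\mathbb E\,\#\{v:b_v\le t\}\le e^{2\lambda t}.
$$

We work on the almost sure event that only finitely many vertices are born by time $t$.

## 3. Proof of Theorem 1

We need one computation for a single label. It is a one-jump form of Wald's identities.

**Lemma.** *Let $(\tau,H)$ be a label, let $u\ge0$, and let $F$ be bounded and measurable on $[W]$. Then*

$$
X=F(H)\,\mathbf 1\{\tau\le u\}-(\tau\wedge u)\int F\,d\Lambda
$$

*satisfies $\mathbb EX=0$ and $\mathbb EX^2=\mathbb E[\tau\wedge u]\int F^2\,d\Lambda$.*

*Proof.* Put $I=\int F\,d\Lambda$ and $m_j=\int_0^u s^je^{-\lambda s}\,ds$. Since $\mathbb P(\tau>s)=e^{-\lambda s}$, we have $\mathbb E[\tau\wedge u]=m_0$ and $\mathbb E[(\tau\wedge u)^2]=2m_1$. Therefore

$$
\mathbb EX=m_0I-m_0I=0,
\qquad
\mathbb EX^2=m_0\int F^2\,d\Lambda-2m_1I^2+2m_1I^2 .\qquad\square
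$$

For each vertex $v$, put

$$
u_v=\max(t-b_v,0),\qquad
\ell_v=\tau_v\wedge u_v,\qquad
F_v(H)=\int_{c_v\cap H}\psi(H,x)\,dx .
$$

So $\ell_v$ is the length of time that $v$ is alive during $[0,t]$. Define

$$
X_v=F_v(H_v)\,\mathbf 1\{\tau_v\le u_v\}-\ell_v\int F_v\,d\Lambda .
\tag{3}
$$

The $X_v$ are bounded by a constant, and $X_v=0$ when $b_v>t$.

**Step 1. The time two points spend together.** For $x,y\in\operatorname{int}W$, let

$$
L(x,y)=\sum_v\ell_v\,\mathbf 1\{x,y\in c_v\}.
$$

Suppose $x,y\in c_v$. If $H_v\notin[xy]$, exactly one child cell contains both points. If $H_v\in[xy]$, neither does. So the vertices with $x,y\in c_v$ form a path from the root, which ends at the first label whose hyperplane lies in $[xy]$. Thus $L(x,y)=T\wedge t$, where $T$ is the total lifetime along this path. By (2),

$$
\mathbb EL(x,y)=\int_0^te^{-s\Lambda([xy])}\,ds
=\frac{1-e^{-t\Lambda([xy])}}{\Lambda([xy])}.
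\tag{4}
$$

If $x$ lies on none of the hyperplanes $H_v$, the path for $y=x$ is infinite. It then contains a vertex born after time $t$, so $L(x,x)=t$.

**Step 2. The $X_v$ sum to $S-ta$.** The first terms in (3) sum to $S$. For the second terms, fix a realization. Since $\Lambda$ has no atoms, $\Lambda$-almost every $H$ differs from all of the countably many $H_v$. Almost every point of such an $H$ lies on none of the $H_v$. By Step 1,

$$
\sum_v\ell_v\int F_v\,d\Lambda
=\int\!\!\int_{W\cap H}\psi(H,x)\,L(x,x)\,dx\,\Lambda(dH)=ta .
$$

Hence, almost surely,

$$
S-ta=\sum_vX_v .
\tag{5}
$$

**Step 3. The $X_v$ are orthogonal.** List the vertices generation by generation, and condition on the labels of all vertices listed before $v$. This fixes $u_v$, the function $F_v$, and every earlier $X_w$. The label of $v$ is independent of the conditioning. By the Lemma, $X_v$ has conditional mean zero, and $X_v^2$ has the same conditional mean as $\ell_v\int F_v^2\,d\Lambda$. Therefore

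$$
\mathbb EX_v=0,\qquad
\mathbb E[X_vX_w]=0\quad(v\ne w),\qquad
\mathbb EX_v^2=\mathbb E\Big[\ell_v\int F_v^2\,d\Lambda\Big].
$$

**Step 4. Pythagoras.** Write $F_v(H)^2$ as an integral over pairs $x,y\in c_v\cap H$, and sum over $v$:

$$
\sum_v\mathbb EX_v^2
=\int\!\!\int_{W\cap H}\int_{W\cap H}\psi(H,x)\,\psi(H,y)\;\mathbb EL(x,y)\,dx\,dy\,\Lambda(dH).
\tag{6}
$$

Fubini's theorem applies, and the result is finite, because $\psi$ is bounded, $L\le t$ is a sum of nonnegative terms, and the domain of integration has finite measure.

The orthogonal series $\sum_vX_v$ therefore converges in $L^2$. Its sum has mean zero and second moment (6). By (5), this sum is $S-ta$. Inserting (4) into (6) gives (1). $\blacksquare$

## 4. The isotropic case

We now recover the other theorems of [8]. Let $\kappa_j$ be the volume of the $j$-dimensional unit ball, and let $\nu$ be the uniform probability measure on the unit sphere of $\mathbb R^d$. The unit-density isometry-invariant measure $\Lambda_{\rm iso}$ is the image of $\nu(du)\,dp$, with $p\in\mathbb R$, under $(u,p)\mapsto u^\perp+pu$.

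Each hemisphere projects onto a unit $(d-1)$-ball, and the sphere has area $d\kappa_d$. Hence

$$
\Lambda_{\rm iso}([xy])=\int|\langle u,x-y\rangle|\,\nu(du)=\beta\,|x-y|,
\qquad \beta=\frac{2\kappa_{d-1}}{d\kappa_d}.
\tag{7}
$$

For a Borel set $A\subset W$, let $M(A)$ be the total area in $A$ of the cuts of $Y(t\Lambda_{\rm iso},W)$. Put

$$
V(t,W)=\operatorname{Var}M(W),\qquad
\bar\gamma_W(r)=\int\operatorname{Vol}_d\big(W\cap(W+ru)\big)\,\nu(du).
$$

**Theorem 2** ([8, Theorems 2 and 3, Corollary 2]).

*(a) The variance of the total surface area is*

$$
V(t,W)=\frac{d-1}{2}\int_W\!\int_W\frac{1-e^{-\beta t|x-y|}}{|x-y|^2}\,dx\,dy
=\frac{d(d-1)\kappa_d}{2}\int_0^\infty\bar\gamma_W(r)\,r^{d-3}\big(1-e^{-\beta tr}\big)\,dr .
$$

*(b) The random measure $M$ has intensity $t$ and pair-correlation function*

$$
g_d(r)=1+\frac{d-1}{2t^2r^2}\big(1-e^{-\beta tr}\big).
$$

*That is, $\mathbb E[M(A)M(B)]=t^2\int_A\int_Bg_d(|x-y|)\,dx\,dy$ for all Borel sets $A,B\subset W$.*

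*(c) For fixed $t>0$, as $R\to\infty$,*

$$
V(t,RW)\sim
\begin{cases}
\pi\operatorname{Vol}_2(W)\,R^2\log R, & d=2,\\[4pt]
\dfrac{d-1}{2}\,E_2(W)\,R^{2(d-1)}, & d\ge3,
\end{cases}
$$

*where $E_2(W)=\int_W\int_W|x-y|^{-2}\,dx\,dy$.*

*Proof.* For measurable $q\ge0$ on $\mathbb R^d$,

$$
\int\!\!\int_{u^\perp}q(z)\,dz\,\nu(du)=\frac{(d-1)\beta}{2}\int_{\mathbb R^d}\frac{q(z)}{|z|}\,dz .
$$

Indeed, both sides define rotation-invariant measures, and both give mass $\kappa_{d-1}r^{d-1}$ to the centred ball of radius $r$, for every $r>0$.

For fixed $u$, the hyperplanes $u^\perp+pu$ partition $\mathbb R^d$. Substituting $y=x+z$ therefore gives, for measurable $G\ge0$,

$$
\begin{aligned}
\int\!\!\int_H\!\int_H G(x,y)\,dx\,dy\,\Lambda_{\rm iso}(dH)
&=\int_{\mathbb R^d}\int\!\!\int_{u^\perp}G(x,x+z)\,dz\,\nu(du)\,dx\\
&=\frac{(d-1)\beta}{2}\int_{\mathbb R^d}\int_{\mathbb R^d}\frac{G(x,y)}{|x-y|}\,dx\,dy .
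\end{aligned}
\tag{8}
$$

Apply Theorem 1 with $\psi(H,x)$ equal in turn to $\mathbf 1_A(x)$, $\mathbf 1_B(x)$ and their sum. With (7) and (8), this gives $\mathbb EM(A)=t\operatorname{Vol}_d(A)$ and

$$
\operatorname{Cov}\big(M(A),M(B)\big)
=\frac{d-1}{2}\int_A\int_B\frac{1-e^{-\beta t|x-y|}}{|x-y|^2}\,dx\,dy .
$$

This proves (b). Taking $A=B=W$ gives the first formula in (a), and polar coordinates for $x-y$ give the second.

For (c), rescaling the first integral in (a) shows that

$$
V(t,RW)=R^{2(d-1)}\,V(Rt,W).
$$

If $d\ge3$, then $0<E_2(W)<\infty$, and $V(s,W)\to\frac{d-1}{2}E_2(W)$ as $s\to\infty$ by monotone convergence.

If $d=2$, differentiate the second formula in (a). The function $\bar\gamma_W$ is continuous with compact support, so

$$
s\,\frac{\partial}{\partial s}V(s,W)
=\pi\int_0^\infty\bar\gamma_W\Big(\frac{z}{\beta s}\Big)e^{-z}\,dz
\;\longrightarrow\;\pi\bar\gamma_W(0)=\pi\operatorname{Vol}_2(W)
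$$

as $s\to\infty$. By l'Hôpital's rule, $V(s,W)\sim\pi\operatorname{Vol}_2(W)\log s$. Since $\log(Rt)\sim\log R$, this proves (c). $\blacksquare$

**The chord-power form.** For $d\ge3$, [8, Corollary 1] writes the constant in (c) as $I_{d-1}(W)/(d-2)$, where

$$
I_{d-1}(W)=\frac{d\kappa_d}{2}\int\!\!\int_{u^\perp}\sigma(u,z)^{d-1}\,dz\,\nu(du)
$$

and $\sigma(u,z)$ is the length of the chord $W\cap(z+\mathbb Ru)$. To obtain this form, note that $\operatorname{Vol}_d(W\cap(W+ru))=\int_{u^\perp}\max(\sigma(u,z)-r,0)\,dz$. Since $\int_0^\sigma r^{d-3}(\sigma-r)\,dr=\sigma^{d-1}/((d-1)(d-2))$, we get

$$
E_2(W)=d\kappa_d\int_0^\infty\bar\gamma_W(r)\,r^{d-3}\,dr=\frac{2\,I_{d-1}(W)}{(d-1)(d-2)},
$$

as required.
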